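\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A short proof of multiplicity of ground states]
{A short proof of the multiplicity of ground states for nonlinearities with abrupt changes in magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'azar, Garc\'{\i}a-Huidobro and Herreros showed that $k-1$ suitable changes in the magnitude of $f$ produce at least $k$ radial ground states of
$$\Delta u+f(u)=0,\quad x\in\RR^N,\ N>2.$$
We give a short proof that uses no uniqueness theory for ground states and needs neither their subcriticality nor their superlinearity hypothesis. When these two hypotheses hold, the method gives $2^{k-1}$ ground states.
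\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the number of positive solutions of
\begin{equation}\label{pde}
\Delta u+f(u)=0,\quad x\in\RR^N,\ N>2,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
We look for radial solutions, and so we study
\begin{equation}\label{rad}
\begin{gathered}
u''+\frac{N-1}{r}u'+f(u)=0,\quad u>0\quad\mbox{for } r>0,\\
u'(0)=0,\quad \lim_{r\to\infty}u(r)=0.
\end{gathered}
\end{equation}
A solution of \eqref{rad} will be called a ground state.

For large classes of nonlinearities there is at most one ground state, see \cite{fls,kw,pes,ps,st}. For non-autonomous equations there can be infinitely many positive solutions, see for instance \cite{cps,wy}. Autonomous examples of non-uniqueness are scarcer. D\'avila, del Pino and Guerra \cite{ddg} found three ground states for $f(u)=-u+u^p+\lambda u^q$ when $N=3$, $1<q<3$, $\lambda$ is large and $p<5$ is close to $5$. In \cite{cgh15}, multiple bound states are obtained from sign changes of $f$.

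Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite{cgh} discovered that any prescribed number of ground states can be produced by changing only the size of $f$. Their work is surveyed in \cite{h1}, and related nonlinearities are used in \cite{h2} to study sign changing solutions. They start from a function $f_1$ having a ground state of height $\alpha_*$, and set
\begin{equation}\label{f}
f(s)=\begin{cases}
f_1(s) & 0\le s\le\alpha_1=\alpha_*+\epsilon_1,\\
L_{i-1}(s) & \alpha_{i-1}\le s\le\alpha_{i-1}+\epsilon_{i-1},\quad 2\le i\le k,\\
A_i^2f_i(s) & \alpha_{i-1}+\epsilon_{i-1}\le s\le\alpha_i,\quad 2\le i\le k-1,\\
A_k^2f_k(s) & \alpha_{k-1}+\epsilon_{k-1}\le s<\gamma,
\end{cases}
\end{equation}
where the $L_i$ are the affine functions that make $f$ continuous. We keep the numbering of their hypotheses.

\begin{enumerate}
\item[$(H_1)$] $f_1\in C[0,\infty)\cap C^1(0,\infty)$, $f_1(0)=0$, and $f_1(s)<0$ for small $s>0$. For some $b>0$, $f_1\le0$ on $[0,b]$ and $f_1>0$ on $(b,\infty)$. The primitive $F_1(s)=\int_0^sf_1$ vanishes at some $\beta>b$.
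\item[$(H_2)$] $(F_1/f_1)'>(N-2)/(2N)$ on $(\beta,\infty)$.
\item[$(H_3)$] $f_1(s)/(s-b)$ is increasing on $(b,\infty)$.
\item[$(H_4)$] Problem \eqref{rad} with $f=f_1$ has a solution $u_*$ with $u_*(0)=\alpha_*$.
\item[$(H_5)$] For some $\gamma\in(\alpha_*,\infty]$, the functions $f_2,\dots,f_k$ are continuous and positive on $[\alpha_*,\gamma)$.
\end{enumerate}

The main theorem of \cite{cgh} states that under $(H_1)$--$(H_5)$ the constants in \eqref{f} can be chosen so that there are at least $k$ ground states. We prove it in the following stronger form, where $(H_2)$ and $(H_3)$ are dropped and the break points are fixed in advance.

\begin{theorem}\label{main}
Let $k\ge2$ and assume $(H_1)$, $(H_4)$ and $(H_5)$. Let $\epsilon>0$ be sufficiently small and set
\begin{equation}\label{points}
\epsilon_i=\epsilon,\qquad \alpha_i=\alpha_*+(3N)^{i-1}\epsilon,\qquad i=1,\dots,k.
\end{equation}
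Then there exist $A_2,\dots,A_k>0$ such that problem \eqref{pde} with $f$ given by \eqref{f} has at least $k$ ground states.
\end{theorem}

The two remaining theorems of \cite{cgh} concern the case $k=2$. One of them involves a condition that goes back to \cite{ck,gst}:
\begin{enumerate}
\item[$(H_6)$] $\gamma=\infty$, the function $Q(s)=2N\int_0^sf-(N-2)sf(s)$ is bounded below on $(0,\infty)$, and for some $\theta\in(0,1)$
$$\lim_{s\to\infty}\ \inf_{s_1,s_2\in[\theta s,s]}Q(s_2)\Bigl(\frac{s}{f(s_1)}\Bigr)^{N/2}=\infty.$$
\end{enumerate}
Our method recovers both.

\begin{theorem}\label{two}
Let $k=2$ and assume $(H_1)$--$(H_5)$. There exist $\bar\epsilon,\bar A>0$ such that \eqref{pde} has at least two ground states whenever $0<\epsilon_1<\bar\epsilon$ and $A_2>\bar A$. If in addition $f$ satisfies $(H_6)$, it has at least three.
\end{theorem}

Under the full hypotheses of \cite{cgh}, each change of magnitude can in fact be made to double the count. To our knowledge this has not been noticed before.

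\begin{theorem}\label{doubling}
If $(H_2)$ and $(H_3)$ are also assumed in Theorem \ref{main}, then $A_2,\dots,A_k$ can be chosen so that \eqref{pde} has at least $2^{k-1}$ ground states, and at least $2^{k-1}+1$ if $f$ satisfies $(H_6)$.
\end{theorem}

The difficult point is to show that a large $A_i$ creates a solution that stays away from zero. In \cite{cgh} this is done by making the solution intersect an auxiliary one twice, and then separating the two with the functional of Erbe and Tang \cite{et}. We replace that analysis by one observation: a solution which crosses a level at a small radius $r_0$ is close, away from the origin, to the regular solution with initial value
$$u(r_0)+\frac{r_0u'(r_0)}{N-2}.$$
The intermediate value theorem lets us make this number equal to an initial value whose behavior is already known.

The other ingredients are not new. The shooting framework is that of \cite{blp,pes}. The quantity above is the intercept of the tangent line in the Emden--Fowler variable $r^{2-N}$, a classical tool, see \cite{ap}. The fact that a solution which is still high at a large radius must change sign is \cite[Lemma 3.1]{gst}. The use of both large and small $A_i$, the ratio $3N$ in \eqref{points} and the estimate in Lemma \ref{ell}(ii) come from \cite{cgh}. We prove each of these facts in the form in which we need it.

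Section \ref{prel} collects the basic properties of the initial value problem. In Section \ref{cross} we study solutions that cross a level at a large or at a small radius, and in Section \ref{proofmain} we prove Theorem \ref{main}. Theorems \ref{two} and \ref{doubling} are proved in Section \ref{further}, and Section \ref{examples} contains two examples. The Appendix proves two known facts: uniqueness for the initial value problem, and uniqueness of the ground state of $f_1$ under $(H_2)$ and $(H_3)$. The second is not used for Theorem \ref{main}.

\section{Preliminaries}\label{prel}

From now on $(H_1)$ and $(H_4)$ are assumed. Let $F(s)=\int_0^sf$. Along a solution of the differential equation in \eqref{rad}, the functions
$$E(r)=\frac{u'(r)^2}{2}+F(u(r)),\qquad Z(r)=u(r)+\frac{ru'(r)}{N-2}$$
satisfy
\begin{equation}\label{EZ}
E'=-\frac{N-1}{r}u'^2,\qquad Z'=-\frac{rf(u)}{N-2}.
\end{equation}
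Also, for $r>r_0$,
\begin{equation}\label{int}
\begin{split}
u(r)={}&Z(r_0)+\bigl(u(r_0)-Z(r_0)\bigr)\Bigl(\frac{r_0}{r}\Bigr)^{N-2}\\
&-\frac1{N-2}\int_{r_0}^rt\Bigl(1-\Bigl(\frac tr\Bigr)^{N-2}\Bigr)f(u(t))\,dt.
\end{split}
\end{equation}

Note that $F_1<0$ on $(0,\beta)$ and $F_1>0$ on $(\beta,\infty)$. The energy of $u_*$ is nonincreasing, nonconstant, and at least $F_1(u_*)$, which tends to $0$. It is therefore nonnegative, and $F_1(\alpha_*)>0$, that is, $\alpha_*>\beta$. Moreover $-u_*'\ge\sqrt{2|F_1(u_*)|}$ for all large $r$, and since $u_*$ never vanishes,
\begin{equation}\label{osgood}
\int_0^b\frac{ds}{\sqrt{|F_1(s)|}}=\infty.
\end{equation}

We call $f$ \emph{admissible} if it is bounded and continuous on $\RR$, vanishes on $(-\infty,0]$, equals $f_1$ on $[0,\alpha_*]$, and is positive on $[\alpha_*,\infty)$. The restriction of \eqref{f} to $[0,c]$, where $\alpha_*\le c<\gamma$, becomes admissible when extended by constants. We make this extension without further mention. For admissible $f$ and $\alpha>b$ we consider
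\begin{equation}\label{ivp}
u''+\frac{N-1}{r}u'+f(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0.
\end{equation}
This is equivalent to \eqref{int} with $r_0=0$ and $Z(0)=\alpha$, so a solution on $[0,\infty)$ exists by Schauder's theorem. As $u''(0)=-f(\alpha)/N<0$, we may define
$$R=\sup\{r>0:\ u>0\mbox{ and }u'<0\mbox{ on }(0,r)\}.$$
When $R=\infty$, values at $R$ are understood as limits.

\begin{proposition}\label{tri}
Problem \eqref{ivp} has a unique solution $u=u(\cdot,\alpha)$, and exactly one of the following holds.
\begin{enumerate}
\item[(N)] $R<\infty$, $u(R)=0>u'(R)$, $u<0$ on $(R,\infty)$, and $E>0$ everywhere.
\item[(G)] $R=\infty$, $u$ is a ground state, and $E$ decreases to $0$.
\item[(P)] $0<u(R)\le b$, $E(R)<0$, and $0<u<\beta$ on $[R,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be any solution. If $R=\infty$, then $u$ and $E$ have finite limits. Hence $u'\to0$ and $u''\to-f(u(R))$, which forces $f(u(R))=0$. If $R<\infty$ and $u(R)>0$, then $u'(R)=0\le u''(R)$, so $f(u(R))\le0$. Thus $u(R)>0$ always implies $u(R)\le b$ and $E(R)=F(u(R))<0$. Since $F(u)\le E<0$ from then on, this is (P). If $u(R)=0$ and $R=\infty$ we have (G). If $R<\infty$ and $u(R)=0>u'(R)$, then $r^{N-1}u'$ is constant beyond $R$ and we have (N).

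It remains to exclude $u(R)=u'(R)=0$ with $R<\infty$. In that case $f(u)u'\ge0$ just to the left of $R$, and there
$$r^{2N-2}u'(r)^2=2\int_r^Rt^{2N-2}f(u)u'\,dt\le2R^{2N-2}|F(u(r))|.$$
So $|u'|/\sqrt{|F(u)|}$ is bounded near $R$, contrary to \eqref{osgood}.

Uniqueness up to $R$ is Lemma \ref{unique}. Beyond $R$ the solution stays in $(0,\beta)$ or in $(-\infty,0)$, where $f$ is $C^1$.
\end{proof}

Let $\cN$, $\cG$, $\cP$ be the corresponding sets of initial values $\alpha>b$. By the proposition,
\begin{equation}\label{sets}
\cN=\{\alpha:\ u<0\mbox{ somewhere}\},\qquad \cP=\{\alpha:\ E<0\mbox{ somewhere}\}.
\end{equation}
In particular $(b,\beta)\subset\cP$. Since $u\le\max\{\alpha,\beta\}$, changing $f$ above a level $c\ge\alpha_*$ does not affect the solutions with $\alpha\le c$.

The next lemma covers both continuous dependence and the limit described in the Introduction.

\begin{lemma}\label{limit}
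Let $f$ be admissible. Let $u_n$ solve the differential equation in \eqref{ivp} on $[r_n,\infty)$, where $r_n\ge0$, with $u_n'(0)=0$ if $r_n=0$. Suppose that $r_n\to0$, that $u_n(r_n)$ is bounded, and that $Z_n(r_n)\to p>b$. Then $u_n\to u(\cdot,p)$ in $C^1_{\rm loc}(0,\infty)$.
\end{lemma}

\begin{proof}
Use \eqref{int} with $r_0=r_n$. Since $f$ is bounded, $u_n$ is bounded in $C^2$ on compact subsets of $(0,\infty)$, so every subsequence has a further subsequence converging in $C^1_{\rm loc}(0,\infty)$. The second term in \eqref{int} tends to $0$, because $N>2$. By dominated convergence the limit satisfies \eqref{int} with $r_0=0$ and $Z(0)=p$. Hence it is $u(\cdot,p)$.
\end{proof}

Taking $r_n=0$ and using \eqref{sets}, we obtain the shooting principle.

\begin{corollary}\label{shoot}
The sets $\cN$ and $\cP$ are open. Consequently, a subinterval of $(b,\infty)$ that meets $\cP$ and is not contained in $\cP$ meets $\cG$.
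\end{corollary}

\section{Analysis of the solutions after crossing a given level}\label{cross}

Let $\alpha>a\ge\alpha_*$. By Proposition \ref{tri}, $u(\cdot,\alpha)$ takes the value $a$ at exactly one radius $\rho_a(\alpha)<R$, and stays below $a$ afterwards. We define
$$\ell_a(\alpha)=Z(\rho_a(\alpha)),\qquad \rho_a(a)=0,\qquad \ell_a(a)=a.$$

\begin{lemma}\label{ell}
{\rm(i)} The function $\ell_a$ is continuous on $[a,\infty)$.

{\rm(ii)} If $a\le a'<\alpha$ and $\mu\le f\le2\mu$ on $[a',\alpha]$, then
$$\rho_{a'}(\alpha)^2\ge\frac{N(\alpha-a')}{\mu},\qquad \ell_a(\alpha)\le a'-\frac{\alpha-a'}{N-2}.$$
\end{lemma}

\begin{proof}
(i) We have $u>a$ before $\rho_a(\alpha)$ and $u<a$ after it, so $\rho_a$ is continuous by Lemma \ref{limit}. By \eqref{EZ} and dominated convergence, so is
$$\ell_a(\alpha)=\alpha-\frac1{N-2}\int_0^{\rho_a(\alpha)}rf(u(r,\alpha))\,dr.$$

(ii) Let $\rho=\rho_{a'}(\alpha)$. Integrating $(r^{N-1}u')'=-r^{N-1}f(u)$ gives $\mu r/N\le|u'|\le2\mu r/N$ on $[0,\rho]$. Hence
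$$\alpha-a'\le\frac{\mu\rho^2}{N}\le\rho|u'(\rho)|.$$
Both claims follow, since $Z$ decreases while $u>b$.
\end{proof}

We first consider a crossing at a large radius, where little energy is lost.

\begin{lemma}\label{far}
Let $0<r_0<r_1\le R$, and suppose that $F(u)\ge m$ on $[r_0,r_1]$. Then
\begin{equation}\label{loss}
\sqrt{2E(r_0)-2m}\le\sqrt{2E(r_1)-2m}+\frac{(N-1)u(r_0)}{r_0}.
\end{equation}
Consequently there is $K$, depending only on $N$, $f_1$ and $\alpha_*$, such that $\rho_{\alpha_*}(\alpha)>K$ implies $\alpha\in\cN$.
\end{lemma}

\begin{proof}
On $[r_0,r_1)$ the function $\psi=\sqrt{2E-2m}$ satisfies $\psi\ge|u'|>0$. Thus
$$\psi'=-\frac{(N-1)u'^2}{r\psi}\ge\frac{(N-1)u'}{r_0},$$
and \eqref{loss} follows by integration. Now take $m=F_1(b)=\min F$, $r_0=\rho_{\alpha_*}(\alpha)$ and $r_1=R$. If $\alpha\notin\cN$, then $E(R)\le0$, and so
\begin{equation}\label{loss2}
\sqrt{2F_1(\alpha_*)-2m}\le\sqrt{2E(r_0)-2m}\le\sqrt{-2m}+\frac{(N-1)\alpha_*}{r_0}.
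\end{equation}
As $F_1(\alpha_*)>0$, this bounds $r_0$.
\end{proof}

The following proposition is the key step. It says that if $f$ is large above $a$, then $\alpha$ behaves like the lower initial value $\ell_a(\alpha)$.

\begin{proposition}\label{near}
Let $g$ be admissible, let $a\ge\alpha_*$, and let $p<a$ belong to $\cP$ (respectively $\cN$) for $g$. There is $\kappa>0$ with the following property. If $f$ is admissible, $c>a$, and
\begin{equation}\label{steep}
f=g\quad\mbox{on }[0,a],\qquad f(s)\ge\kappa(s-a)\quad\mbox{on }[a,c],
\end{equation}
then every $\alpha\in(a,c]$ with $\ell_a(\alpha)=p$ belongs to $\cP$ (respectively $\cN$) for $f$. Such an $\alpha$ exists if $\ell_a(c)\le p$.
\end{proposition}

\begin{proof}
Let $u=u(\cdot,\alpha)$ and $\rho=\rho_a(\alpha)$. The function $v=u-a$ is positive in the ball $B_\rho\subset\RR^N$, vanishes on its boundary, and satisfies $-\Delta v\ge\kappa v$. Testing with the first Dirichlet eigenfunction of $B_\rho$ gives
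$$\rho^2\le\lambda_1/\kappa,$$
where $\lambda_1$ is the first eigenvalue of the unit ball.

If no $\kappa$ had the stated property, we would obtain solutions $u_n$ and radii $\rho_n\to0$ with $u_n(\rho_n)=a$ and $Z_n(\rho_n)=p$, whose initial values are not in $\cP$ (respectively $\cN$). On $[\rho_n,\infty)$ we have $u_n\le a$, so there $u_n$ solves the equation with the fixed nonlinearity $g$. By Lemma \ref{limit}, $u_n\to u(\cdot,p)$ in $C^1_{\rm loc}(0,\infty)$. Then for large $n$ the energy of $u_n$ (respectively $u_n$ itself) is negative somewhere, which contradicts \eqref{sets}.

The last assertion follows from Lemma \ref{ell}(i), since $\ell_a(a)=a>p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\epsilon$ be so small that $\alpha_*-\epsilon>b$, $\alpha_k<\gamma$, and
$$\mu_i:=\min_{[\alpha_*,\alpha_k]}f_i\ge\frac12\max_{[\alpha_*,\alpha_k]}f_i,\qquad i=2,\dots,k.$$
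With $x=\alpha_{i-1}-\alpha_*\ge\epsilon$, the piece on which $f=A_i^2f_i$ up to $\alpha_i$ has length
$$d_i=\alpha_i-\alpha_{i-1}-\epsilon\ge(3N-2)x\ge(N-2)(x+2\epsilon).$$
Hence Lemma \ref{ell}(ii) gives, for every choice of the constants $A_2,\dots,A_k$,
\begin{equation}\label{top}
\rho_{\alpha_{i-1}+\epsilon}(\alpha_i)^2\ge\frac{Nd_i}{A_i^2\mu_i},\qquad
\ell_{\alpha_{i-1}}(\alpha_i)\le\alpha_*-\epsilon.
\end{equation}
Since $L_{i-1}$ is affine and positive, we also have
\begin{equation}\label{lower}
f(s)\ge A_i^2\mu_i\,\frac{s-\alpha_{i-1}}{\alpha_i-\alpha_{i-1}}\qquad\mbox{on }[\alpha_{i-1},\alpha_i].
\end{equation}

The constants $A_2,\dots,A_j$ determine $f$ on $[0,\alpha_j]$, and so they determine the class of each $\alpha\le\alpha_j$. We argue by induction on the following statement.

\medskip
\noindent{\bf Claim $(C_j)$.} \emph{The constants $A_2,\dots,A_j$ can be chosen so that $(b,\alpha_j)$ contains at least $j$ points of $\cG$, and $(\alpha_*-\epsilon,\alpha_j)$ contains a point $p\in\cP$.}
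\medskip

\noindent{\bf Step 1. $(C_j)$ implies $(C_{j+1})$ for $j<k$.} It suffices to choose $A_{j+1}$ so that $[\alpha_j,\alpha_{j+1})$ meets $\cG$.

If $\alpha_j\in\cG$, any $A_{j+1}$ will do.

If $\alpha_j\in\cP$, take $A_{j+1}$ small. Then $\alpha_{j+1}\in\cN$ by \eqref{top} and Lemma \ref{far}.

If $\alpha_j\in\cN$, take $A_{j+1}$ large. By \eqref{top} and \eqref{lower}, Proposition \ref{near} applies with $a=\alpha_j$, $c=\alpha_{j+1}$ and the point $p$ of $(C_j)$. It gives a point of $\cP$ in $(\alpha_j,\alpha_{j+1}]$.

In the last two cases, Corollary \ref{shoot} gives a point of $\cG$ in $(\alpha_j,\alpha_{j+1})$.
\medskip

\noindent{\bf Step 2. Start of the induction.} If $(\alpha_*-\epsilon,\alpha_1)$ meets $\cP$, then $(C_1)$ holds because $\alpha_*\in\cG$, and the theorem follows.

Suppose that it does not. Then $\alpha_1\notin\cP$, as $\cP$ is open. Also, $(b,\alpha_*)$ meets $\cP$ without being contained in it, so it contains a point of $\cG$. Together with $\alpha_*$, this gives two ground states below $\alpha_1$ and settles the case $k=2$. For $k\ge3$ we prove $(C_3)$. By Corollary \ref{shoot} and the openness of $\cP$, it is enough to find a point of $\cP$ in $(\alpha_1,\alpha_3]$, since $[\alpha_1,\alpha_3)$ will then meet both $\cP$ and $\cG$.

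Fix $p\in(b,\beta)\subset\cP$, and let $\kappa$ be given by Proposition \ref{near} for $a=\alpha_1$. If $A_i^2\mu_i\ge\kappa(\alpha_3-\alpha_1)$ for $i=2,3$, then \eqref{steep} holds with $c=\alpha_3$. Fix such an $A_3$ and let $A_2\to\infty$. For $u=u(\cdot,\alpha_3)$, the radius $r_0=\rho_{\alpha_2+\epsilon}(\alpha_3)$ does not depend on $A_2$. Inequality \eqref{loss}, with $r_1=\rho_{\alpha_1}(\alpha_3)$ and $m=F(\alpha_1)$, gives
$$|u'(r_1)|\ge\sqrt{2F(\alpha_2)-2F(\alpha_1)}-\frac{(N-1)\alpha_3}{r_0}\longrightarrow\infty.$$
As $r_1>r_0$, we get $\ell_{\alpha_1}(\alpha_3)\le p$ for large $A_2$, and Proposition \ref{near} provides the required point. \qed

\section{Proof of Theorems \ref{two} and \ref{doubling}}\label{further}

Now $(H_2)$ and $(H_3)$ are assumed as well. They enter only through Proposition \ref{sep}, which gives
\begin{equation}\label{order}
(b,\alpha_*)\subset\cP,\qquad(\alpha_*,\alpha_1]\subset\cN.
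\end{equation}
For the statements involving $(H_6)$ we need a fact from \cite{ck,gst}, whose proof is short at this point.

\begin{lemma}\label{large}
If $f$ satisfies $(H_6)$, then all large $\alpha$ belong to $\cN$.
\end{lemma}

\begin{proof}
Let $\alpha\notin\cN$ be large and let $r_0=\rho_{\alpha_*}(\alpha)$. Then $r_0\le K$, and by \eqref{loss2} $r_0^2E(r_0)$ is bounded above independently of $\alpha$. Pohozaev's identity yields
$$\int_0^{r_0}r^{N-1}Q(u)\,dr=2r_0^NE(r_0)+(N-2)r_0^{N-1}\alpha_*u'(r_0)\le C.$$
On the other hand, $\rho=\rho_{\theta\alpha}(\alpha)$ satisfies $\rho^2\ge2N(1-\theta)\alpha/\max_{[\theta\alpha,\alpha]}f$, as in Lemma \ref{ell}(ii). Since $Q$ is bounded below, the integral is at least $N^{-1}\rho^N\min_{[\theta\alpha,\alpha]}Q-C$. By $(H_6)$ this tends to infinity with $\alpha$, so $\alpha$ is bounded.
\end{proof}

\subsection*{Proof of Theorem \ref{two}}
Fix $\epsilon$ and $\mu_2$ as in Section \ref{proofmain} with $k=2$. Let $c=\alpha_*+3N\epsilon$ and $p=\alpha_*-\epsilon\in\cP$, and let $\kappa$ be given by Proposition \ref{near} for $a=\alpha_*$. Choose $\bar\epsilon\le\epsilon$ such that $f_1\ge2\kappa\bar\epsilon$ on $[\alpha_*,\alpha_*+\epsilon]$, and define $\bar A$ by $\bar A^2\mu_2=\kappa(c-\alpha_*)$.

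Let $\epsilon_1<\bar\epsilon$ and $A_2>\bar A$. Then $f(s)\ge\kappa(s-\alpha_*)$ on $[\alpha_*,\alpha_1]$ and on $[\alpha_1+\epsilon_1,c]$, hence also on the affine piece in between. Lemma \ref{ell}(ii) with $a'=\alpha_*+2\epsilon$ gives $\ell_{\alpha_*}(c)\le p$. So some $\alpha\in(\alpha_*,c]$ belongs to $\cP$. By \eqref{order} and Corollary \ref{shoot}, there is a second point of $\cG$ in $(\alpha_1,\alpha)$. Under $(H_6)$, Lemma \ref{large} gives a third one above $\alpha$. \qed

\subsection*{Proof of Theorem \ref{doubling}}
We use the notation of Section \ref{proofmain}. Suppose that $A_2,\dots,A_j$ have been chosen and that, with $n=2^{j-1}$, there are points
$$\alpha_*-\epsilon<p_0<p_1<\dots<p_n<\alpha_j$$
lying alternately in $\cP$ and $\cN$, with $p_0\in\cP$. For $j=1$ this holds by \eqref{order}.

Take $A_{j+1}$ so large that Proposition \ref{near} applies, with $a=\alpha_j$ and $c=\alpha_{j+1}$, to each of $p_0,\dots,p_n$. By \eqref{top}, the continuous function $\ell_{\alpha_j}$ goes from $\alpha_j$ to a value below $p_0$ on $[\alpha_j,\alpha_{j+1}]$. Let $q_i$ be the first point where it equals $p_i$. Then $q_i$ is in the same class as $p_i$, and
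$$p_0<\dots<p_n<q_{n-1}<\dots<q_0<\alpha_{j+1}$$
is an alternating sequence with $2n+1$ terms.

For $j=k$, Corollary \ref{shoot} gives $2^{k-1}$ points of $\cG$ between consecutive terms. The last term is in $\cP$, so under $(H_6)$ Lemma \ref{large} gives one more. \qed

\section{Examples}\label{examples}

\subsection*{Example 1}
Let $f_1(s)=s^p-s$ with $1<p<\frac{N+2}{N-2}$. Conditions $(H_1)$ and $(H_3)$ are immediate, and $(H_4)$ holds by \cite{blp}. With $x=s^{p-1}$,
$$\Bigl(\frac{F_1}{f_1}\Bigr)'(s)=\frac1{p+1}-\frac{p-1}{2(p+1)}\,\frac{(2-p)x-1}{(x-1)^2}.$$
If $p\ge2$, then $(H_2)$ holds and all three theorems apply. If $N>6$ and $p$ is close to $\frac{N+2}{N-2}<2$, the formula shows that $(H_2)$ fails. Theorem \ref{main} still applies.

\subsection*{Example 2}
Let $f_1$ be the nonlinearity of \cite{ddg} recalled in the Introduction. It satisfies $(H_1)$ and has several ground states, so no argument based on their uniqueness is available. Theorem \ref{main} applies with $\alpha_*$ the height of any one of them.

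\section{Appendix}

Since $f$ is only continuous above $\alpha_*$, uniqueness for \eqref{ivp} needs a proof. Both results below use the level $s=u(r)$ as independent variable.

\begin{lemma}\label{unique}
Let $f$ be admissible and $\alpha>b$. Two solutions $u_1,u_2$ of \eqref{ivp} coincide as long as they are positive and have negative derivative.
\end{lemma}

\begin{proof}
On $J=[\alpha-\delta,\alpha]$, with $\delta$ small, let $r_j(s)$ be the inverse of $u_j$ and let $V_j(s)=|u_j'(r_j(s))|/r_j(s)$. Then $V_j$ is continuous, with $V_j(\alpha)=f(\alpha)/N>0$. Changing variables in $r^{N-1}|u_j'|=\int_0^rt^{N-1}f(u_j)\,dt$, we find
$$r_j(s)^2=2\int_s^\alpha\frac{d\tau}{V_j(\tau)},\qquad V_j(s)=\int_s^\alpha f(\tau)w_j(s,\tau)\,d\tau,$$
where
$$w_j(s,\tau)=\frac{r_j(\tau)^{N-2}}{V_j(\tau)\,r_j(s)^N},\qquad\int_s^\alpha w_j(s,\tau)\,d\tau=\frac1N.$$
Let $\eta=\max_J|\log(V_1/V_2)|$ and $\omega=\max_J|f-f(\alpha)|$. Both tend to $0$ with $\delta$. We have $|\log(r_1/r_2)|\le\eta/2$, hence $|\log(w_1/w_2)|\le N\eta$, and so
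$$|V_1-V_2|=\Bigl|\int_s^\alpha\bigl(f(\tau)-f(\alpha)\bigr)(w_1-w_2)\,d\tau\Bigr|\le\frac{\omega}{N}\bigl(e^{N\eta}-1\bigr).$$
Thus $\eta\le C\omega\eta$, with $C$ independent of small $\delta$. This forces $\eta=0$, and so $r_1=r_2$ on $J$.

Below $\alpha$, the functions $r$ and $q=|u'|$ solve
$$\frac{dr}{ds}=-\frac1q,\qquad\frac{dq}{ds}=\frac{N-1}{r}-\frac{f(s)}{q}.$$
This system is locally Lipschitz in $(r,q)$ for $r,q>0$, so the solutions continue to agree.
\end{proof}

The last result is used only in Section \ref{further}. Its proof is a condensed form of the separation argument of \cite{et,fls,ps,st}, as arranged in the appendix of \cite{cgh}.

\begin{proposition}\label{sep}
Assume $(H_1)$--$(H_4)$ and let $f=f_1$. Then $\cP=(b,\alpha_*)$ and $\cN=(\alpha_*,\infty)$.
\end{proposition}

\begin{proof}
By Corollary \ref{shoot}, it suffices to show that $\sigma\in\cG$ and $\alpha>\sigma$ imply $\alpha\in\cN$. Let $u=u(\cdot,\alpha)$ and $v=u(\cdot,\sigma)$. For each of them we regard $r$, $E$, the speed $q$, and
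$$X=rq,\qquad M=r^{N-1}q,\qquad W=r\sqrt{2E}$$
as functions of the level $s$, marking the solution by a subscript.

\smallskip
\noindent{\bf Step 1.} The graphs meet at a level $\ge b$. Otherwise, by $(H_3)$, the function $r^{N-1}[v'(u-b)-u'(v-b)]$ would be nondecreasing until $v=b$. But it vanishes at $r=0$ and would be negative when $v=b$.

Let $s_I\ge b$ be the level of the first intersection. On $[s_I,\sigma]$ we have $r_u\ge r_v$. Since $M(s)^2$ is the integral of $2r^{2N-2}f$ from $s$ to the initial value, $M_u>M_v$ on this interval. In particular $q_u>q_v$ at $s_I$.

\smallskip
\noindent{\bf Step 2.} If $s_I>\beta$, then $X_u>X_v$ on $[\beta,s_I]$. To see this, let $\phi=2N(F/f)'-(N-2)$, which is positive above $\beta$ by $(H_2)$. The Erbe--Tang identity
$$\frac{d}{dr}\Bigl(2r^NE-2N\frac FfM\Bigr)=\phi\,Mq$$
gives, for $u$ and $s\ge\beta$,
\begin{equation}\label{ET}
\int_s^{\alpha}\phi(\tau)\frac{M(\tau)}{M(s)}\,d\tau=X+\frac{2r^2F}{X}-2N\frac Ff,
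\end{equation}
and the same for $v$ with $\sigma$ in place of $\alpha$.

Suppose that $t\in[\beta,s_I)$ is the largest level where $X_u=X_v$. As $d(\log r)/ds=-1/X$, the ratio $r_u/r_v$ increases to $1$ on $[t,s_I]$. Hence $M_u/M_v=(X_u/X_v)(r_u/r_v)^{N-2}$ is less than $1$ at $t$, and by Step 1 it is larger on all of $(t,\sigma)$ than at $t$. So at $s=t$ the left side of \eqref{ET} is larger for $u$ than for $v$. The right side is not, because $r_u(t)<r_v(t)$ and $F(t)\ge0$. This contradiction proves the claim, and it follows that $r_u(\beta)<r_v(\beta)$.

\smallskip
\noindent{\bf Step 3.} At $s_0=\min\{s_I,\beta\}$ we now have $r_u\le r_v$, $q_u>q_v$ and $W_u>W_v$. Below $s_0$ we have $F\le0$ and
$$\frac{dW}{ds}=\frac{N-1}{y}-y,\qquad y=\sqrt{1+\frac{2F}{q^2}}.$$
Let $s$ decrease from $s_0$. As long as $q_u>q_v$, we have $r_u\le r_v$ and $y_u\ge y_v>0$, so $W_u-W_v$ does not decrease. At a first level where $q_u=q_v$ we would have $E_u=E_v$, hence $W_u\le W_v$, which is impossible.

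Thus $u$ descends to $0$ with $W_u$ bounded away from zero, and in particular $\alpha\notin\cP$. For a ground state, $(r^{2N-2}E)'=(2N-2)r^{2N-3}F(u)<0$ for large $r$, so $W=O(r^{2-N})\to0$. Hence $\alpha\notin\cG$ as well.
\end{proof}

\begin{thebibliography}{CGH2}

\bibitem[AP]{ap} {\sc Atkinson, F. V., Peletier, L. A.,} Ground states of $-\Delta u=f(u)$ and the Emden--Fowler equation, {\em Arch. Rational Mech. Anal.} {\bf 93} (1986), 103--127.

\bibitem[BLP]{blp} {\sc Berestycki, H., Lions, P.-L., Peletier, L. A.,} An ODE approach to the existence of positive solutions for semilinear problems in $\RR^N$, {\em Indiana Univ. Math. J.} {\bf 30} (1981), 141--157.

\bibitem[CK]{ck} {\sc Castro, A., Kurepa, A.,} Infinitely many radially symmetric solutions to a superlinear Dirichlet problem in a ball, {\em Proc. Amer. Math. Soc.} {\bf 101} (1987), 57--64.

\bibitem[CPS]{cps} {\sc Cerami, G., Passaseo, D., Solimini, S.,} Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, {\em Comm. Pure Appl. Math.} {\bf 66} (2013), 372--413.

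\bibitem[CGH1]{cgh15} {\sc Cort\'azar, C., Garc\'{\i}a-Huidobro, M., Herreros, P.,} Multiplicity results for sign changing bound state solutions of a semilinear equation, {\em J. Differential Equations} {\bf 259} (2015), 7108--7134.

\bibitem[CGH2]{cgh} {\sc Cort\'azar, C., Garc\'{\i}a-Huidobro, M., Herreros, P.,} Multiplicity results for ground state solutions of a semilinear equation via abrupt changes in magnitude of the nonlinearity, {\em Discrete Contin. Dyn. Syst.} (2023); arXiv:2210.03086.

\bibitem[DDG]{ddg} {\sc D\'avila, J., del Pino, M., Guerra, I.,} Non-uniqueness of positive ground states of non-linear Schr\"odinger equations, {\em Proc. London Math. Soc.} {\bf 106} (2013), 318--344.

\bibitem[ET]{et} {\sc Erbe, L., Tang, M.,} Uniqueness theorems for positive solutions of quasilinear elliptic equations in a ball, {\em J. Differential Equations} {\bf 138} (1997), 351--379.

\bibitem[FLS]{fls} {\sc Franchi, B., Lanconelli, E., Serrin, J.,} Existence and uniqueness of nonnegative solutions of quasilinear equations in $\RR^n$, {\em Adv. Math.} {\bf 118} (1996), 177--243.

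\bibitem[GST]{gst} {\sc Gazzola, F., Serrin, J., Tang, M.,} Existence of ground states and free boundary problems for quasilinear elliptic operators, {\em Adv. Differential Equations} {\bf 5} (2000), 1--30.

\bibitem[He1]{h1} {\sc Herreros, P.,} Multiplicity results for bound state solutions of a semilinear equation, arXiv:2312.16773.

\bibitem[He2]{h2} {\sc Herreros, P.,} A new approach to the study of elliptic semilinear equations, arXiv:2312.16779.

\bibitem[K]{kw} {\sc Kwong, M. K.,} Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\RR^n$, {\em Arch. Rational Mech. Anal.} {\bf 105} (1989), 243--266.

\bibitem[PeS]{pes} {\sc Peletier, L. A., Serrin, J.,} Uniqueness of positive solutions of semilinear equations in $\RR^n$, {\em Arch. Rational Mech. Anal.} {\bf 81} (1983), 181--197.

\bibitem[PS]{ps} {\sc Pucci, P., Serrin, J.,} Uniqueness of ground states for quasilinear elliptic operators, {\em Indiana Univ. Math. J.} {\bf 47} (1998).

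\bibitem[ST]{st} {\sc Serrin, J., Tang, M.,} Uniqueness of ground states for quasilinear elliptic equations, {\em Indiana Univ. Math. J.} {\bf 49} (2000), 897--923.

\bibitem[WY]{wy} {\sc Wei, J., Yan, S.,} Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\RR^N$, {\em Calc. Var. Partial Differential Equations} {\bf 37} (2010), 423--439.

\end{thebibliography}
\end{document}
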